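# A short proof of the isospectrality theorems for graph Laplacians with δ and δ′ couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ershova, Karpenko and Kiselev gave necessary and sufficient conditions for two Laplacians with δ and δ′ couplings on the same metric graph to be isospectral. They deduced that, if adjacent vertices have different types, the spectrum determines the coupling constants except on paths with two or three vertices. We give short, self-contained proofs of both theorems. The uniqueness theorem follows from four explicit spectral invariants, each involving at most two edges. The same argument lists all isospectral pairs for an arbitrary assignment of vertex types.

## 1. Results and previous work

Let $\Gamma$ be a finite connected metric graph with edge set $E\neq\emptyset$ and edge lengths $l_e$. Loops and multiple edges are allowed. We regard a vertex $v$ as a set of edge ends, and write $d_v$ for its valence. For an edge end $h$, let $f(h)$ be the value of $f$ at $h$, and let $\partial f(h)$ be the derivative pointing into the edge.

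Each vertex has a fixed type, δ or δ′. For a real vector $\alpha=(\alpha_v)$, the operator $A_\alpha$ is $-d^2/ds^2$ on the edges, with the following vertex conditions.

- **Type δ:** the values $f(h)$, $h\in v$, all equal some $f(v)$, and $\sum_{h\in v}\partial f(h)=\alpha_v f(v)$.
- **Type δ′:** the derivatives $\partial f(h)$, $h\in v$, all equal some $\partial f(v)$, and $\sum_{h\in v} f(h)=-\alpha_v\,\partial f(v)$.

This operator is self-adjoint with discrete spectrum [9]. We call $\alpha$ and $\tilde\alpha$ *isospectral* if $A_\alpha$ and $A_{\tilde\alpha}$ have the same eigenvalues with the same multiplicities. A tilde marks any quantity computed from $\tilde\alpha$. A vertex is *inert* if $d_v=2$ and $\alpha_v=\tilde\alpha_v=0$.

The standing assumption of [1] is that the lengths are rationally independent. Throughout this paper we assume only the following weaker condition, which excludes finitely many hyperplanes:

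$$\text{the sums }\sum_e m_el_e,\quad m\in\{0,1,2\}^E,\quad\text{are pairwise distinct.}\tag{L}$$

The first two theorems are due to Ershova, Karpenko and Kiselev [1]. We follow the numbering of the arXiv version.

**Theorem A** (uniqueness; [1, Theorem 4.8]). *Suppose that every edge other than a loop joins vertices of different types, that no vertex is inert, and that $\Gamma$ is not a path with two or three vertices. If $\alpha$ and $\tilde\alpha$ are isospectral, then $\alpha=\tilde\alpha$.*

For the second theorem, let $M(\lambda)$ be the Weyl matrix and $B=\operatorname{diag}(\alpha_v)$. Expand $\det(M-B)=\sum_w f_w(\alpha)\,w$ in trigonometric monomials $w$; these definitions are recalled in Section 4. Let $k(\alpha)$ be the number of δ′ vertices with $\alpha_v\ne0$, and let $\Phi(\alpha)$ be the product of $d_v/\alpha_v$ over those vertices.

**Theorem B** (criterion; [1, Theorem 3.5]). *For any $\Gamma$ and any vertex types, $\alpha$ and $\tilde\alpha$ are isospectral if and only if $k(\alpha)=k(\tilde\alpha)$ and $\Phi(\alpha)f_w(\alpha)=\Phi(\tilde\alpha)f_w(\tilde\alpha)$ for all $w$.*

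Our proof of Theorem A uses the assumption on the types only in its last line. With a little more work it gives the complete answer.

**Theorem C** (classification). *Let the types be arbitrary, let $\alpha\ne\tilde\alpha$, and suppose that no vertex is inert. Then $\alpha$ and $\tilde\alpha$ are isospectral if and only if one of the following holds, where $t$ denotes a nonzero real number.*

*(a) $\Gamma$ has no loops and exactly two vertices $u,v$, of the same type, and $(\tilde\alpha_u,\tilde\alpha_v)=(\alpha_v,\alpha_u)$.*

*(b) $\Gamma$ is a single edge whose ends $u,v$ have different types, and $\alpha_u\tilde\alpha_v=\tilde\alpha_u\alpha_v=-1$.*

*(c) $\Gamma$ is a cycle with an even number $N\ge4$ of vertices, all of one type, and $\alpha=(t,-t,\dots,t,-t)=-\tilde\alpha$.*

*(d) $\Gamma$ is a path $v_0,\dots,v_m$ with $m\ge2$, both ends have one type, all interior vertices have the other type, and*
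$$\alpha=\Bigl(t,\ \tfrac2t,\ -\tfrac2t,\ \dots,\ (-1)^m\tfrac2t,\ 0\Bigr),\qquad
\tilde\alpha=\Bigl(0,\ -\tfrac2t,\ \tfrac2t,\ \dots,\ (-1)^{m-1}\tfrac2t,\ (-1)^{m-1}t\Bigr).$$

Section 6 shows that inert vertices can always be suppressed, and derives the other principal theorems of [1].

### Comparison with the known proof

The only earlier proofs of Theorems A and B that I know are those in [1]. They use boundary triples, a simplicity criterion for the minimal operator, the trace formulae of [2], and an expansion over spanning subgraphs. Theorem A further requires:

- an edge contraction theorem, proved by residues and a density theorem on the torus;
- auxiliary "quasigraphs" with their own $M$-matrices;
- a long case analysis according to which constants vanish, parts of which are only sketched.

None of these tools is needed here. Apart from self-adjointness, our only outside result is a consequence of Hadamard's factorization theorem [10]: two nonzero entire functions of order less than one with the same zeros, counted with multiplicity, are proportional. Sections 2 and 3 contain the whole proof of Theorem A.

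What is new is this proof, the weaker hypothesis (L), and the complete list in Theorem C. The four-cycle in (c) and the three-vertex path in (d) appear in [1, 2]. Alternating δ interactions are also known as isospectral partners in supersymmetric quantum mechanics [8].

Several ingredients are borrowed. The scattering determinant is that of Kottos and Smilansky [3], and finite expansions of it appear in [5, 6]. A product formula like (4) below, for a weighted path, is [7, Lemma 4.1]. Gutkin and Smilansky [4, (15)–(18)] isolate a vertex by dividing a two-edge amplitude by two one-edge amplitudes, as we do in Step 4. The case $F=\emptyset$ of Lemma 2 is essentially the trace formulae of [2].

## 2. Spectral invariants

Fix an end $h_v$ at each vertex $v$. Write the conditions at $v$ as $d_v$ linear equations. The first $d_v-1$ compare the other ends with $h_v$. The last contains $\alpha_v$, with $f(v)$ or $\partial f(v)$ evaluated at $h_v$.

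For $c\in\mathbb C^{2|E|}$, let $f_{\lambda,c}$ be the solution of $-f''=\lambda f$ on the edges with Cauchy data $c$ at their left ends. The vertex conditions for $f_{\lambda,c}$ form a square system $T(\lambda)c=0$. Its determinant $D_\alpha(\lambda)$ is entire of order at most $1/2$.

**Lemma 1.** *The vectors $\alpha$ and $\tilde\alpha$ are isospectral if and only if $D_\alpha=CD_{\tilde\alpha}$ for a constant $C\ne0$.*

*Proof.* The zeros of $D_\alpha$ are the eigenvalues of $A_\alpha$. By Hadamard's theorem, it suffices to show that the order of a zero $\lambda_0$ equals its multiplicity $r=\dim\ker T(\lambda_0)$ as an eigenvalue.

Choose a basis $(c_j)$ whose first $r$ vectors span this kernel. Divide the first $r$ of the columns $T(\lambda)c_j$ by $\lambda-\lambda_0$ and let $\lambda\to\lambda_0$. We must show that the limiting columns are independent.

A relation among them reads $T'(\lambda_0)c+T(\lambda_0)c'=0$, where $c$ is in the kernel and $c'$ is in the span of the other basis vectors. Then
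$$g=\partial_\lambda f_{\lambda,c}\big|_{\lambda=\lambda_0}+f_{\lambda_0,c'}$$
satisfies the vertex conditions, and $(A_\alpha-\lambda_0)g=f_{\lambda_0,c}$. Thus $f_{\lambda_0,c}$ lies in both the range and the kernel of the self-adjoint operator $A_\alpha-\lambda_0$. Hence $c=0$, and then $c'=0$. ∎

Now put $\lambda=-\tau^2$ with $\tau>0$ large, and define
$$(\varepsilon_v,x_v)=\begin{cases}(1,\ \alpha_v/\tau)&\text{for type δ},\\ (-1,\ -\alpha_v\tau)&\text{for type δ′},\end{cases}\qquad p_v=d_v+x_v .$$
For $F\subseteq E$, let $d_F(v)$ be the number of ends of edges of $F$ at $v$, and set
$$P_F=\prod_v\bigl(p_v-2d_F(v)\bigr).$$

**Lemma 2.** *If $D_\alpha=CD_{\tilde\alpha}$, then $P_F=C\tilde P_F$ for every $F\subseteq E$.*

*Proof.* Consider an edge $e$ with ends $h,\bar h$, and let $s$ be the distance from $h$. Write the solution on $e$ as
$$f=a_h\exp(-\tau s)+a_{\bar h}\exp(-\tau(l_e-s)).$$
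Put $z_e=\exp(-\tau l_e)$ and $b_h=z_ea_{\bar h}$. Thus $b=Wa$, where $W$ has one block $\begin{pmatrix}0&z_e\\ z_e&0\end{pmatrix}$ for each edge. We have $f(h)=a_h+b_h$ and $\partial f(h)=-\tau(a_h-b_h)$. After division by $\pm1$ or $\pm\tau$, the equations at a vertex of either type become
$$a_h+\varepsilon_vb_h=a_{h_v}+\varepsilon_vb_{h_v}\quad(h\in v,\ h\ne h_v),$$
$$\sum_{h\in v}(a_h-\varepsilon_vb_h)+x_v(a_{h_v}+\varepsilon_vb_{h_v})=0 .$$

The matrix multiplying $(a_h)_{h\in v}$ has determinant $\pm p_v$, as one sees by adding all other columns to column $h_v$. The common value of $a_h+\varepsilon_vb_h$ is $2\varepsilon_vp_v^{-1}\sum_{h\in v} b_h$. So the equations are equivalent to $a=Sb$, where
$$S=\bigoplus_vS_v,\qquad S_v=\varepsilon_v\Bigl(\frac2{p_v}J-I\Bigr),\tag{1}$$
and $J$ is the all-ones matrix. Consequently $D_\alpha(-\tau^2)$ equals a nonzero factor, independent of $\alpha$, times
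$$\Delta_\alpha=P_\emptyset\det(I-SW).\tag{2}$$

Regard $\Delta_\alpha$ as a polynomial in independent variables $z_e$. It is, up to sign, the determinant of the system displayed above, so its coefficients lie in $\mathbb R[\tau,\tau^{-1}]$. Each $z_e$ occurs in only two columns, so its degree is at most two. The functions $\tau^j\exp(-\tau\ell)$, for distinct pairs $(j,\ell)$, have different growth rates and are therefore linearly independent. By (L),
$$D_\alpha=CD_{\tilde\alpha}\quad\Longleftrightarrow\quad\Delta_\alpha=C\Delta_{\tilde\alpha}\ \text{ identically in }\tau\text{ and the }z_e.\tag{3}$$

Expand in principal minors:
$$\det(I-SW)=\sum_H(-1)^{|H|}\det(SW)_{HH}.$$
Column $h$ of $SW$ is column $\bar h$ of $S$ multiplied by the variable of the edge containing $h$. Hence the monomial $\prod_{e\in F}z_e^2$ arises only when $H$ is the set of all ends of edges of $F$. For this $H$ we have $(SW)_{HH}=S_{HH}W_{HH}$ and $\det W_{HH}=\prod_{e\in F}(-z_e^2)$.

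Since $J$ has rank one, a principal $j\times j$ minor of $S_v$ equals $(-\varepsilon_v)^j(1-2j/p_v)$. Therefore
$$\text{the coefficient of }\prod_{e\in F}z_e^2\text{ in }\Delta_\alpha\text{ is }\pm P_F,\tag{4}$$
with a sign independent of $\alpha$. The lemma follows from (3). ∎

## 3. Proof of Theorem A

Let $\alpha\ne\tilde\alpha$ be isospectral, with no inert vertex. For now the types are arbitrary. We compute in the field $\mathbb R(\tau)$, where $p_v\ne0$. Recall that $x_v$ is a real multiple of $\tau^{-1}$ or of $\tau$, according to the type of $v$.

Put
$$\rho_v=1-\frac2{p_v}.$$
The function $\rho_v$ determines $\alpha_v$. It is zero exactly when $d_v=2$ and $\alpha_v=0$. In particular, $\rho_v$ and $\tilde\rho_v$ are never both zero.

By Lemmas 1 and 2, the quotient $P_F/P_\emptyset$ is the same for $\alpha$ and $\tilde\alpha$. We use four of these invariants, in which $u,v,w$ are distinct vertices.

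| | $F$ | $P_F/P_\emptyset$ |
|---|---|---|
| (I1) | a loop at $v$ | $2\rho_v-1$ |
| (I2) | an edge $uv$ | $\rho_u\rho_v$ |
| (I3) | two parallel edges $uv$ | $(2\rho_u-1)(2\rho_v-1)$ |
| (I4) | edges $uv$ and $vw$ | $\rho_u(2\rho_v-1)\rho_w$ |

**Step 1: two vertices.** Suppose that $\Gamma$ has just two vertices $u,v$, no loops, and at least two edges. By (I2) and (I3), the product and the sum of $\rho_u,\rho_v$ are invariant. As $\alpha\neq\tilde\alpha$, we get $(\tilde\rho_u,\tilde\rho_v)=(\rho_v,\rho_u)$. Since $d_u=d_v$, this means $(\tilde x_u,\tilde x_v)=(x_v,x_u)$. If the types differed, all four would vanish, giving $\alpha=\tilde\alpha$. So the types agree and the two constants are swapped.

In Steps 2–5, assume that $\Gamma$ is not a loopless graph on two vertices.

**Step 2: no $\rho_v$ or $\tilde\rho_v$ is zero.** By symmetry, suppose $\rho_v=0$. Then $d_v=2$ and $\tilde\rho_v\ne0$, so by (I1) there is no loop at $v$. Let the two edges at $v$ lead to $u$ and $w$. By (I2), $\tilde\rho_u=\tilde\rho_w=0$. Hence $d_u=d_w=2$ and $\rho_u\rho_w\ne0$.

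If $u=w$, then $\Gamma$ is a cycle on two vertices, which is excluded. If $u\ne w$, then (I4) gives $-\rho_u\rho_w=0$, a contradiction.

**Step 3: the constants differ at every vertex.** By (I2) and Step 2, the equality $\rho_v=\tilde\rho_v$ passes from a vertex to its neighbours. Since $\Gamma$ is connected and $\alpha\ne\tilde\alpha$, it holds nowhere. By (I1), $\Gamma$ has no loops. It therefore has at least three vertices.

**Step 4: $\Gamma$ is a path or a cycle.** Let $v$ have distinct neighbours $u,w$. Dividing (I4) by the invariants $\rho_u\rho_v$ and $\rho_v\rho_w$ gives the invariant
$$\frac{2\rho_v-1}{\rho_v^2}=1-\frac4{(p_v-2)^2}.$$
Since $p_v\ne\tilde p_v$, we get $\tilde p_v-2=-(p_v-2)$, that is, $x_v+\tilde x_v=2(2-d_v)$. The left side has no constant term, so
$$d_v=2,\qquad \tilde x_v=-x_v\ne0.\tag{5}$$

There are no parallel edges: otherwise, by connectedness, one of their endpoints would have a second neighbour and valence at least three. Hence (5) holds at every vertex of valence greater than one, and $\Gamma$ is a path or a cycle.

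**Step 5: adjacent vertices of valence two have the same type.** At a vertex satisfying (5),
$$\frac{\rho_v}{\tilde\rho_v}=\frac{x_v-2}{x_v+2}.\tag{6}$$
For two adjacent such vertices, invariance of (I2) therefore says $(x_u-2)(x_v-2)=(x_u+2)(x_v+2)$. Equivalently,
$$x_u=-x_v.\tag{7}$$
Both sides are nonzero, so $u$ and $v$ have the same type.

We have shown that, unless $\Gamma$ is a path with two or three vertices, some edge joins two distinct vertices of the same type. This proves Theorem A. ∎

## 4. Proof of Theorem B

We first recall the definitions. Set
$$\bigl((Y_0f)_v,\ (Y_1f)_v\bigr)=\begin{cases}\bigl(f(h_v),\ \sum_{h\in v}\partial f(h)\bigr)&\text{for type δ},\\[2pt] \bigl(\partial f(h_v),\ -\sum_{h\in v}f(h)\bigr)&\text{for type δ′}.\end{cases}$$
Write the comparison equations as $Rf=0$. The remaining vertex conditions are $Y_1f=BY_0f$.

For nonreal $\lambda$, the pair $(Rf,Y_0f)$ is a coordinate system on the solutions of $-f''=\lambda f$, because it prescribes a value or a derivative at every edge end. The Weyl matrix is defined by $Y_1f=M(\lambda)Y_0f$ for solutions with $Rf=0$.

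In these coordinates, $T$ is block triangular with diagonal blocks $I$ and $M-B$. Thus $D_\alpha$ equals $\det(M-B)$ times a nonzero factor independent of $\alpha$. By Lemma 1, isospectrality is equivalent to
$$\det(M-B)=C\det(M-\tilde B)\quad\text{for some }C\ne0.\tag{8}$$

If (8) holds, Lemma 2 gives $P_\emptyset=C\tilde P_\emptyset$. The term of highest degree in $P_\emptyset$ is $(-\tau)^{k(\alpha)}\Phi(\alpha)^{-1}\prod_vd_v$. Hence
$$k(\alpha)=k(\tilde\alpha),\qquad C=\Phi(\tilde\alpha)/\Phi(\alpha).\tag{9}$$

It remains to write (8) coefficient by coefficient. Put $\mu=\sqrt\lambda$ and $\theta=\mu l_e$. Solving the equation on each edge shows that an edge of type δδ, δ′δ′ or δδ′ adds to $M$ the respective block
$$\mu\begin{pmatrix}-\cot\theta&\csc\theta\\ \csc\theta&-\cot\theta\end{pmatrix},\qquad
-\frac1\mu\begin{pmatrix}\cot\theta&\csc\theta\\ \csc\theta&\cot\theta\end{pmatrix},\qquad
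\begin{pmatrix}\mu\tan\theta&-\sec\theta\\ -\sec\theta&\mu^{-1}\tan\theta\end{pmatrix}.$$
A loop of type δ or δ′ adds the diagonal entry $2\mu\tan(\theta/2)$ or $-2\mu^{-1}\cot(\theta/2)$.

Multiply out $\det(M-B)$. The terms using two entries of one block combine in pairs into the determinant of that block, which is $-\mu^2$, $-\mu^{-2}$ or $-1$. This gives $\det(M-B)=\sum_wf_w(\alpha)w$, where $w=\mu^j\prod_e\phi_e$, $j\in\mathbb Z$, and each $\phi_e$ is chosen from the following table.

| edge | choices for $\phi_e$ | common denominator |
|---|---|---|
| non-loop, equal types | $1,\ \cot\theta,\ \csc\theta$ | $\sin\theta$ |
| different types | $1,\ \tan\theta,\ \sec\theta$ | $\cos\theta$ |
| δ loop | $1,\ \tan(\theta/2)$ | $\cos(\theta/2)$ |
| δ′ loop | $1,\ \cot(\theta/2)$ | $\sin(\theta/2)$ |

This is the expansion of [1, Theorem 3.4]. There the terms are indexed by classes $\gamma$ of subgraphs of equal weight, and the coefficients $f_\gamma$ are our $f_w$ up to nonzero numerical factors.

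After multiplication by the denominator, the choices in each row form a basis of the span of $1,\exp(\pm i\theta)$, or of the span of $\exp(\pm i\theta/2)$ for a loop. By (L), the products of these exponentials, one for each edge, have distinct frequencies. They are therefore independent over $\mathbb C[\mu,\mu^{-1}]$, and so the monomials $w$ are linearly independent.

Thus (8) is equivalent to $f_w(\alpha)=Cf_w(\tilde\alpha)$ for all $w$. Together with (9), this proves both directions of Theorem B. ∎

## 5. Proof of Theorem C

### Necessity

For loopless graphs with two vertices and at least two edges, Step 1 gives (a). For cycles with at least three vertices, (5) and (7) give (c). By Step 4, only paths remain.

Suppose first that $\Gamma$ is a single edge $uv$, so that $P_\emptyset=(1+x_u)(1+x_v)$. If the types agree, the constant terms in $P_\emptyset=C\tilde P_\emptyset$ give $C=1$. The sum and product of $\alpha_u,\alpha_v$ are then invariant, which gives (a).

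If $u$ has type δ and $v$ has type δ′, then
$$P_\emptyset=\alpha_u\tau^{-1}+(1-\alpha_u\alpha_v)-\alpha_v\tau.$$
Hence $\alpha=C\tilde\alpha$, so $C\ne1$. The constant terms give $(1-C)(1+C\tilde\alpha_u\tilde\alpha_v)=0$, which yields (b).

Now let $u$ be an end of a longer path, with neighbour $v$. We have $\rho_u=(x_u-1)/(x_u+1)$. By (6), invariance of (I2) is equivalent to
$$x_v(x_u-\tilde x_u)=2x_u\tilde x_u-2 .$$
Comparing powers of $\tau$, this holds exactly when
$$u,v\text{ have different types},\qquad\alpha_u\tilde\alpha_u=0,\qquad\alpha_v(\alpha_u-\tilde\alpha_u)=2.\tag{10}$$

So at each end exactly one of $\alpha,\tilde\alpha$ vanishes, and in the interior neither does. The two vectors have equally many nonzero entries, since this number counts the zeros of $P_\emptyset$ in $\mathbb C\setminus\{0\}$ with multiplicity. Hence $\alpha$ is nonzero at exactly one end. Call that end $v_0$ and put $t=\alpha_{v_0}$. Then (5), (7) and (10) give (d).

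### Sufficiency

In (a) and (b), reflecting every edge gives a unitary equivalence. For (b), note that at a vertex of valence one, the δ′ condition with constant $\beta\ne0$ is the δ condition with constant $-1/\beta$.

In (c) and (d) we compare the two factors in (2). Put $y=x_v$, where $v$ is any vertex in (c) and $v=v_1$ in (d). In (c),
$$P_\emptyset=\tilde P_\emptyset=(4-y^2)^{N/2}.$$
In (d),
$$P_\emptyset=\Bigl(1-\frac2y\Bigr)\prod_{j=1}^{m-1}\bigl(2-(-1)^jy\bigr),\qquad
\tilde P_\emptyset=\Bigl(1+(-1)^m\frac2y\Bigr)\prod_{j=1}^{m-1}\bigl(2+(-1)^jy\bigr).$$
Both equal $y^{-1}\prod_{j=1}^m(2+(-1)^jy)$ up to sign.

Next, (5), (7) and (10) hold wherever they apply, so $\rho_u\rho_v=\tilde\rho_u\tilde\rho_v$ on every edge. Fix a large $\tau$. Since $\Gamma$ is connected and bipartite, we can choose complex numbers $g_v$ with $g_v^2=\tilde\rho_v/\rho_v$ and $g_ug_v=1$ on every edge. Choose signs $\sigma_e$ that alternate along the path or even cycle.

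Let $G$ be the diagonal matrix whose entry at the end of $e$ at $v$ is $\sigma_eg_v$. Then $GWG=W$. Also $GSG=\tilde S$, for the following two reasons.

- The diagonal entries of $S_v$ are $-\varepsilon_v\rho_v$, and they are multiplied by $\tilde\rho_v/\rho_v$.
- The off-diagonal entries at a vertex of valence two are $2\varepsilon_v\rho_v/x_v$. They are multiplied by $-\tilde\rho_v/\rho_v$, and $\tilde x_v=-x_v$.

Hence $\tilde SW=G(SW)G^{-1}$, and so $\Delta_\alpha=\pm\Delta_{\tilde\alpha}$. Isospectrality follows from (3) and Lemma 1. ∎

## 6. Inert vertices and the other theorems of [1]

**Suppressing inert vertices.** Let $\alpha\ne\tilde\alpha$ and let $v$ be inert. Then $v$ is not the only vertex, so it lies on two distinct edges $e',e''$. Let $\Gamma'$ be obtained by merging them into one edge $e$ of length $l_{e'}+l_{e''}$. Condition (L) still holds.

By (1), $S_v=\varepsilon_v\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Eliminating the two unknowns $a_h$, $h\in v$, from $a=SWa$ leaves the system for $\Gamma'$ with $z_e=\varepsilon_vz_{e'}z_{e''}$. The pivot block is the identity and $p_v=2$, so
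$$\Delta^\Gamma_\alpha=2\,\Delta^{\Gamma'}_\alpha\big|_{z_e=\varepsilon_vz_{e'}z_{e''}},$$
and likewise for $\tilde\alpha$. This substitution is injective on polynomials. By (3) and Lemma 1, the pair is isospectral on $\Gamma$ if and only if it is isospectral on $\Gamma'$. Theorem C therefore decides every case.

**Nonzero constants** [1, Theorem 3.8]. This asserts uniqueness when there are at least three vertices, every non-loop edge joins different types, and all $\alpha_v\ne0$. No vertex is then inert. The only possible exception in Theorem C is (d), and there $\alpha$ has a zero entry.

**Local uniqueness** [1, Theorem 4.7]. This concerns an isospectral pair on a graph with at least three vertices, none inert. It asserts that the constants agree at every neighbour of a vertex where both vanish. Step 3 gives more: agreement at any one vertex forces $\alpha=\tilde\alpha$.

**Trimming** [1, Theorem 4.1]. This asserts that isospectrality survives two operations. The first contracts an edge between distinct vertices of the same type and adds their constants. The second deletes a suitable vertex carrying a loop.

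There is nothing to prove if $\alpha=\tilde\alpha$. This covers the second operation, because no graph in Theorem C has a loop. For the first, note that contraction preserves (L).

If the contracted edge has an inert endpoint, the graph obtained by suppressing all inert vertices changes only in one edge length. The list in Theorem C does not depend on the lengths.

Otherwise the edge is an edge of a graph in (a), (c) or (d). In (a), contraction makes the two coupling vectors equal. In (c) and (d), it merges two vertices of valence two with opposite constants into an inert vertex. Suppressing that vertex gives a shorter member of the same family, or case (a). In every case the resulting pair is isospectral.
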